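\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\empt}{\varnothing}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof that the $k$-color poset Ramsey number of the diamond is $2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $j\ge 2$, the $j$-diamond is obtained by placing one element below and
one element above an antichain of size $j$. Bohman, Cong, Dubroff, Huang, Li
and Ngo recently showed that whenever the subsets of a $jk$-element set are
colored with $k$ colors, some color class contains an induced $j$-diamond.
This is sharp for $j\le 4$. We give a short, direct proof. We define $jk+1$
sets, any $j+1$ of which force a diamond if they share a color, and we apply
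the pigeonhole principle.
\end{abstract}

\section{Introduction}

This note concerns the poset Ramsey numbers of Axenovich and Walzer \cite{AW}.
Write $[n]=\{1,\dots,n\}$, with $[0]=\empt$, and let $B_n$ be the Boolean
lattice of all subsets of $[n]$. A family of sets is an \emph{induced copy} of
a poset $P$ if, when ordered by inclusion, it is isomorphic to $P$. The Ramsey
number $R_k(P)$ is the least $n$ for which every $k$-coloring of $B_n$ has a
color class containing an induced copy of $P$.

With two colors and a large target, even the order of growth is unknown.
Gajdzica, Hodor and Micek \cite{GHM} showed that
$R_2(B_n)=\Omega((n/\log n)^{3/2})$, while the upper bound of Axenovich and
Winter \cite{AWinter} is quadratic. For a fixed target and many colors, a
theorem of M\'eroueh \cite{Meroueh} gives $R_k(P)=O(k)$; see \cite{AW}.
Chen, Chen, Cheng, Li and Liu \cite{Vshaped} found exact values for several
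V-shaped posets, and Katona, Mao, Ozeki and Wang \cite{KMOW} gave explicit
upper bounds for diamonds. The diamond $B_2$ was then settled by Bohman, Cong,
Dubroff, Huang, Li and Ngo \cite{BCDHLN}.

\begin{thm}[\cite{BCDHLN}]\label{thm:diamond}
For every $k\ge 1$,
\[ R_k(B_2)=2k. \]
\end{thm}

\noindent
Their main theorem covers wider diamonds too. For $j\ge 2$, let $D_j$ be an
antichain of size $j$ with a least and a greatest element adjoined, so that
$D_2$ is $B_2$.

\begin{thm}[\cite{BCDHLN}]\label{thm:main}
For all $j\ge 2$ and $k\ge 1$,
\[ R_k(D_j)\le jk. \]
\end{thm}

\noindent
For $j\le 4$ the standard layered coloring shows that this is sharp. Give
$A\subseteq[jk-1]$ the color $\lfloor |A|/j\rfloor$. The least and greatest
sets of a monochromatic $D_j$ would differ in at most $j-1$ elements, so
$B_{j-1}$ would contain an antichain of size $j$. But $B_1$, $B_2$ and $B_3$
are unions of one, two and three chains, respectively. Thus
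Theorem~\ref{thm:main} implies Theorem~\ref{thm:diamond}, as well as the
following.

\begin{corollary}[\cite{BCDHLN}]
For every $k\ge1$, $R_k(D_3)=3k$ and $R_k(D_4)=4k$.
\end{corollary}

Our contribution is a simpler proof of Theorem~\ref{thm:main}. The proof in
\cite{BCDHLN} passes to a two-parameter family of Ramsey numbers, in which some
colors seek $D_j$ and the others seek $D_j$ without its least element. It bounds
these by a double induction, with Dilworth's theorem in the base case and four
cases in the inductive step. The proof below consists of one recursive
definition and one application of the pigeonhole principle. It needs no
auxiliary Ramsey numbers, no case analysis and no outside results.

Some ingredients have precedents. As in \cite{BCDHLN}, the first set found in a
color serves as the bottom of the diamond, and single elements of the ground set
keep the middle sets incomparable. Including or omitting an element according to
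comparability with a set of a given color is the device behind the Antichain
Lemma of \cite{AW}, and it is also used in \cite{BCDHLN}. Taking the union of
all admissible sets to get a largest one is familiar from the Knaster--Tarski
theorem \cite{Tarski}. The new step is to impose the conditions for all colors at
once, and to obtain the top of the diamond from maximality.

\section{Proof of Theorem~\ref{thm:main}}

Among the sets $[0],[1],\dots,[jk]$ some $j+1$ have the same color, but they form
a chain. We therefore replace each $[x]$ by a subset $S_x$, in such a way that
the sets of any one color, apart from the first, are incomparable. We remove as
little as possible, and this will supply the top of the diamond.

Fix a coloring $\chi$ of $B_n$. We define $S_x\subseteq[x]$ for
$x=0,1,\dots,n$ in turn. Once $S_0,\dots,S_y$ are known, call $y$ a
\emph{repeat} if $\chi(S_y)=\chi(S_z)$ for some $z<y$. Say that $y$
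\emph{blocks} a set $A\subseteq[n]$ if
\begin{center}
$y$ is a repeat, \ $y\in A$, \ and \ $A\subseteq T$ for some $T$ with
$\chi(T)=\chi(S_y)$,
\end{center}
where $T=A$ is allowed. The definition of $S_x$ is
\begin{equation}\label{eq:def}
S_x=\bigcup\,\{A\subseteq[x] : \text{no $y<x$ blocks $A$}\}.
\end{equation}
Thus $S_0=\empt$, and $x\in S_x$ for $x\ge1$ because $A=\{x\}$ qualifies.

If $y$ blocks a set, then it blocks every subset that contains $y$. Hence
\begin{equation}\label{eq:union}
\text{if $y$ blocks a union of sets, then $y$ blocks one of those sets.}
\end{equation}
In particular, no $y<x$ blocks $S_x$. Since no $y>x$ belongs to $S_x$,
\begin{equation}\label{eq:only}
\text{no index other than $x$ blocks $S_x$.}
\end{equation}

\begin{lem}\label{lem:diamond}
Let $j\ge2$. If $j+1$ of the sets $S_0,\dots,S_n$ have the same color, then there
is an induced copy of $D_j$ in that color.
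\end{lem}

\begin{proof}
Call the color red. Let $x_0<x_1<\dots<x_j$ be the first $j+1$ indices $x$ for
which $S_x$ is red, and write $A_i=S_{x_i}$. Then $x_1,\dots,x_j$ are repeats
and $x_0$ is not.

\smallskip
\emph{The middle.} Let $i,m\in[j]$ be distinct. We have $x_i\in A_i$. Also
$x_i\notin A_m$, since otherwise $x_i$ would block the red set $A_m$, contrary
to \eqref{eq:only}. So $A_1,\dots,A_j$ form an antichain.

\smallskip
\emph{The bottom.} As $x_0$ is not a repeat, \eqref{eq:only} shows that nothing
blocks $A_0$. For each $i\in[j]$ we have $A_0\subseteq[x_i]$, so
$A_0\subseteq A_i$ by \eqref{eq:def}.

\smallskip
\emph{The top.} The union $U=A_1\cup\dots\cup A_j$ is a subset of $[x_j]$ but not
of $A_j$, so by \eqref{eq:def} some $y$ blocks $U$. By \eqref{eq:union}, $y$
blocks some $A_i$, and then $y=x_i$ by \eqref{eq:only}. Thus $x_i$ blocks $U$,
and so $U$ is contained in a red set $T$.

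\smallskip
Both $A_0$ and $T$ are comparable to every member of the antichain, so neither
belongs to it, as $j\ge 2$. Hence $A_0,A_1,\dots,A_j,T$ form a red induced copy
of $D_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=jk$ and $\chi$ uses $k$ colors, then $j+1$ of the $jk+1$ sets
$S_0,\dots,S_n$ have the same color. Apply Lemma~\ref{lem:diamond}.
\end{proof}

\begin{rem}
The sets $S_x$ do not depend on $j$, so the colors may seek different diamonds.
If $j_1,\dots,j_k\ge2$ and $n=j_1+\dots+j_k$, then some color $i$ appears at
least $j_i+1$ times among $S_0,\dots,S_n$, and therefore contains an induced
$D_{j_i}$.
\end{rem}

\begin{rem}
The argument also recovers the mixed bound proved in \cite{BCDHLN}. Let $F_j$ be
$D_j$ without its least element. Suppose that $a$ colors seek $D_j$, that
$b\ge1$ colors seek $F_j$, and that $n=ja+(j-1)b+1$. In the construction, declare
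$y$ to be a repeat also when $S_y$ has one of the latter $b$ colors; this does
not affect \eqref{eq:union} or \eqref{eq:only}. Among $S_1,\dots,S_n$, either
$j+1$ sets share one of the $a$ colors, and the proof of Lemma~\ref{lem:diamond}
gives $D_j$, or $j$ sets share one of the $b$ colors, and its middle and top
steps give $F_j$.
\end{rem}

\medskip

\noindent
{\bf AI statement.} The proof in this note was found, and the text written, by an
AI system.

\end{document}
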